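\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Calibrating Repeated Sample Splits in the Conformal\\ Two-Sample Conditional Distribution Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted rank-sum statistic of Hu and Lei (2024), which compares two conditional distributions, is asymptotically standard normal on one random split of the data. Combining several splits costs a factor of two in the level, and they asked whether this loss can be avoided. We show that it can, under their assumptions and with no stability condition on the learning algorithms. The average of the statistics over many equal splits may be compared with the unadjusted normal quantile $z_\alpha$ for every $\alpha\le0.01$. The same holds for every $\alpha\le0.05$ if the split ratios $1:3$ and $3:1$ are used equally often. We also determine the smallest valid cutoffs to second order as $\alpha\to0$. With fitting fraction $s$, they are $z_\alpha-(1+o(1))\sqrt{2s\log z_\alpha}$ for the average and $z_\alpha-2\sqrt s\,\Phi^{-1}(3/4)+o(1)$ for the median. Feature screening attains both. The main tool is an anti-concentration inequality for the conditional probability of an event given a random subsample.
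\end{abstract}

\section{Introduction}

Let $(X_{1i},Y_{1i})_{i=1}^{n_1}$ and $(X_{2j},Y_{2j})_{j=1}^{n_2}$ be independent iid samples from $P_1$ and $P_2$ on $\mathcal X\times\mathcal Y$. The hypothesis of interest is covariate shift:
\[
H_0:\quad P_1(\cdot\mid x)=P_2(\cdot\mid x)\quad\text{for almost every }x.
\]
Hu and Lei (2024) learn a density ratio and a score on a random part of the data, and compute a weighted rank-sum statistic $\hat T$ on the rest. Their Theorem~1 gives $\hat T\rightsquigarrow N(0,1)$ under $H_0$, together with consistency. It says nothing about the dependence between splits, so in their data analysis they double the median $p$-value. Two examples show how much this dependence varies. In both, $P_1=P_2$, the density ratio is known to be one, and $Y$ is uniform on $[0,1]^p$.

\paragraph{Example 1: A fixed score.} The score is the first coordinate of $Y$. Statistics from equal splits are then asymptotically jointly normal with correlation $1/2$, and the right cutoff for their average is $z_\alpha/\sqrt2$.

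\paragraph{Example 2: Feature screening.} The score is the coordinate of $Y$ for which the first fitting subsample's mean exceeds the second's by the most. Different splits now select different scores, and the joint limit is not normal. Under $H_0$ there is no signal to learn, so instability of this kind must be allowed for.

\medskip
Existing calibrations are of two types. Rules of the first type allow arbitrary or exchangeable dependence (R\"uger, 1978; Meng, 1994; Meinshausen et al., 2009; DiCiccio et al., 2020; Gasparin et al., 2025). They give the cutoff $z_{\alpha/2}$ for the median, and the convex order argument gives $\varphi(z_\alpha)/\alpha$ for the average. Exchangeability alone does not justify the cutoff $z_\alpha$, which can then have size $2\alpha$ (Guo and Shah, 2025). Rules of the second type add a condition on the algorithm. Examples are concentration across splits (Chernozhukov et al., 2025), convergence of the fitted model (Fava, 2025), and convergence in law of the aggregated statistic, which permits subsampling (Guo and Shah, 2025).

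We extend Theorem~1 of Hu and Lei from one split to many, with no added condition on the algorithms. First, we give explicit cutoffs for the average. At equal splits they improve on the convex order bound for all $\alpha\le0.15$, and they remove the correction for $\alpha\le0.01$. Second, we show that mixing split ratios removes the correction for $\alpha\le0.05$ and recovers part of the power lost to splitting. Third, we find the exact second-order term of the optimal cutoff, for the average and for every quantile.

\paragraph{Related work.} Chen and Lei (2025) debias the rank-sum statistic, Lee et al.\ (2024) give general constructions and a hardness theorem, and Bordino and Berrett (2025) give a permutation test that is exact for a known density ratio. These papers concern the density ratio and not the dependence between splits. Lundborg et al.\ (2024) recommend averaging split statistics in a related problem. Worst-case standard errors of cross-validation are studied in arXiv:2612.42377.

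Our proofs borrow several ideas. Lemma~\ref{lem:iso} is the reverse isoperimetric inequality of Bakry and Ledoux (1996), combined with a normal approximation. The principle that a smoothed likelihood ratio cannot concentrate underlies the work of Eldan and Lee (2018) and Chen (2025) on Talagrand's convolution conjecture. Theorem~\ref{thm:mix} uses the sequential splitting of Luedtke and van der Laan (2016) as a proof device. Example~2 is a random coding construction, and its second-order term resembles channel dispersion (Polyanskiy et al., 2010).

\section{Background}

\subsection{Problem formulation}
The covariate distributions are assumed equivalent, with density ratio $g=dP_{2,X}/dP_{1,X}$. Put $n=n_1+n_2$, and let $n_1/n_2$ stay bounded away from $0$ and $\infty$. Sample $k$ is split at random into $n_{k2}$ fitting points and $n_{k1}$ ranking points, where $n_{k2}/n_k\to s\in(0,1)$. We write $r=1-s$ and denote the whole data set by $\mathcal D$.

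The standard normal density and distribution function are $\varphi$ and $\Phi$. We put $\bar\Phi=1-\Phi$, $z_\alpha=\Phi^{-1}(1-\alpha)$ and
\[
I(u)=\varphi(\Phi^{-1}(u)),\qquad I(0)=I(1)=0.
\]
The function $I$ is concave and symmetric about $1/2$, and $I(u)\le u\sqrt{2\log(1/u)}$.

\subsection{The weighted rank-sum test}
The fitting points produce an estimate $\hat g$ and a score $\hat v$, possibly by randomized algorithms. On the ranking points let $G_{1i}=g(X_{1i})$, $\hat G_{1i}=\hat g(X_{1i})$ and $\hat V_{ki}=\hat v(X_{ki},Y_{ki})$. With independent $U(0,1)$ tie-breakers $\zeta_j$, define $\hat D_{ij}=\one(\hat V_{1i}<\hat V_{2j})+\zeta_j\one(\hat V_{1i}=\hat V_{2j})$. The statistic of Hu and Lei is
\[
\hat T=\frac{\sqrt{n_{11}}}{\hat\sigma}\cdot\frac{\sum_{i,j}\hat G_{1i}(1/2-\hat D_{ij})}{n_{21}\sum_i\hat G_{1i}}.
\]
Here $\hat\sigma^2$ is $n_{11}/(12n_{21})$ plus the empirical variance of $\hat G_{1i}\{\hat F_{n,1/2}(\hat V_{1i})-1/2\}$, and $\hat F_{n,1/2}$ is the empirical mid-distribution function of the $\hat V_{2j}$.

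\section{A multi-split test of two-sample conditional distributions}

\subsection{Aggregated statistics}
A \emph{run} draws a fresh split and fresh auxiliary randomness, and computes $\hat T$. From $B$ runs on the same data we form the average $\bar T_B=\bar T_B(s)$ and the $\lceil\gamma B\rceil$th largest value $\hat T_{B,\gamma}$. The choice $\gamma=1/2$ gives the median.

A cutoff $c$ is \emph{valid at level $\alpha$} for the average if
\[
\limsup_{B\to\infty}\limsup_{n\to\infty}\PP(\bar T_B>c)\le\alpha
\]
for all null pairs $(P_1,P_2)$ and all algorithms that satisfy Assumptions~\ref{a1} and~\ref{a2} below. Let $c^*_{\rm av}(\alpha)$ be the infimum of the valid cutoffs. Define $c^*_\gamma(\alpha)$ in the same way from $\hat T_{B,\gamma}$.

\subsection{A constraint on the dependence between splits}\label{sec:key}
The general-purpose bounds are tight when some event determined by $\mathcal D$ nearly coincides with an upper tail event of $\hat T$. Such an event would be nearly independent of the fitting data, yet strongly correlated with a linear statistic of the ranking data. The next lemma limits this possibility.

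Let $Z=(Z_1,\dots,Z_n)$ list the observations, with the tie-breakers of one run attached. Generate the split from iid $U(0,1)$ times $\tau_i$, fitting on the $n_{k2}$ earliest points of sample $k$. Put $R_a=\{i:\tau_i\le a\}$. Let $\F_a$ be generated by $R_a$, by $(\tau_i,Z_i)_{i\in R_a}$, and by the internal randomness of the algorithms. A \emph{linear statistic at time $a$} is a sum
\[
S=\sum_{i\notin R_a}h_i(Z_i)
\]
in which the functions $h_i$ are determined by $\F_a$, each term is centered given $\F_a$, $\Var(S\mid\F_a)\le1$, and $|h_i|\le\epsilon_n$ for constants $\epsilon_n\to0$. Under $H_0$, the statistic $\hat T$ has this form up to $o_P(1)$ (Lemma~\ref{lem:lin}).

\begin{lemma}[Anti-concentration]\label{lem:key}
Let $0<a<b<1$, let $f=f_n(Z)\in[0,1]$, and let $S$ be a linear statistic at time $a$. Let $\psi:[0,1]\to[0,1]$ be nondecreasing with Lipschitz derivative. Put
\[
u_\sigma=\E(f\mid\F_\sigma),\qquad M=\E(fS\mid\F_a),\qquad \bar\psi=\E\{\psi(u_a)\mid Z,R_b\}.
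\]
Then
\[
\E\{\psi'(u_a)M^2\}\le(1-a)\sqrt{\frac{b}{a(b-a)(1-b)}}\;\E\{I(u_b)I(\bar\psi)\}+o(1),
\]
uniformly in $f$ and locally uniformly in $(a,b)$.
\end{lemma}

Taking $\psi$ close to a step function shows that $u_a$ cannot concentrate on the part of the sample space where $M$ is large.

\subsection{The testing algorithm}
\begin{enumerate}
\item Choose fitting fractions $0<s_1<\dots<s_K<1$, positive weights $w_1,\dots,w_K$, and $B$.
\item Perform $B$ independent runs at each fraction.
\item Reject $H_0$ if $\sum_kw_k\bar T_B(s_k)$ exceeds the cutoff from Theorem~\ref{thm:av} (when $K=1$ and $w_1=1$) or Theorem~\ref{thm:mix}.
\end{enumerate}

\section{Asymptotic Properties}

\subsection{Fixed population asymptotics}
Let $\E_*$ denote expectation given $\hat g$ and $\hat v$. The following are the assumptions of Hu and Lei (2024, Theorem~1).

\begin{assumption}\label{a1}
$\E G_{11}^2<\infty$.
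\end{assumption}

\begin{assumption}\label{a2}
(a) $\E_*(\hat G_{11}-G_{11})^2=o_P(1)$.\\
(b) $\E_*\{(\hat G_{11}-G_{11})\hat D_{11}\}-\E_*(\hat G_{11}-G_{11})\,\E_*(G_{11}\hat D_{11})=o_P(n_{11}^{-1/2})$.
\end{assumption}

\begin{theorem}[One split ratio]\label{thm:av}
Suppose that $H_0$ and Assumptions~\ref{a1} and~\ref{a2} hold, and that $s\ge1/2$.
\begin{enumerate}
\item[(a)] For $\alpha\le0.15$ put
\[
c_\alpha=\frac{\varphi(z_\alpha)/\alpha}{1+z_\alpha^{-2}\log\{\sinh(0.8z_\alpha)/(0.8z_\alpha)\}}.
\]
Then $\limsup_n\PP(\bar T_B>c)\le\alpha$ for every $B$ and every $c>c_\alpha+(\alpha B)^{-1/2}$.
\item[(b)] For every $\alpha\le0.01$ there is a $B_0$, depending only on $\alpha$, such that
\[
\limsup_{n}\PP(\bar T_B>z_\alpha)\le\alpha\qquad\text{for all }B\ge B_0.
\]
\end{enumerate}
\end{theorem}

At $\alpha=0.05$ we get $c_\alpha=1.873$, compared with $z_{\alpha/2}=1.960$ and $\varphi(z_\alpha)/\alpha=2.063$. Varying the split ratio gives a further gain.

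\begin{theorem}[Several split ratios]\label{thm:mix}
Suppose that $H_0$ and Assumption~\ref{a1} hold, and that Assumption~\ref{a2} holds at each $s_k$. Put $s_{K+1}=1$ and
\[
\sigma_w^2=\sum_{k=1}^Kw_k^2\,\frac{1-s_k}{s_{k+1}-s_k}.
\]
Then $\limsup_n\PP\{\sum_kw_k\bar T_B(s_k)>c\}\le\alpha$ whenever $c>\sigma_w\varphi(z_\alpha)/\alpha+\|w\|_2(\alpha B)^{-1/2}$. In particular, for every $\alpha\le0.05$ and all $B\ge B_0(\alpha)$,
\[
\limsup_n\PP\big\{\tfrac12\bar T_B(1/4)+\tfrac12\bar T_B(3/4)>z_\alpha\big\}\le\alpha.
\]
\end{theorem}

The next theorem shows exactly how far below $z_\alpha$ one can go at small levels with a single ratio.

\begin{theorem}[Optimal cutoffs]\label{thm:sharp}
For all $s,\gamma\in(0,1)$, as $\alpha\to0$,
\[
c^*_{\rm av}(\alpha)=z_\alpha-(1+o(1))\sqrt{2s\log z_\alpha},\qquad
c^*_\gamma(\alpha)=z_\alpha-2\sqrt s\,\Phi^{-1}\Big(\frac{1+\gamma}2\Big)+o(1).
\]
In both cases the lower bound is attained by Example~2, with $p$ depending on $\alpha$.
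\end{theorem}

For the median of equal splits, the optimal cutoff is thus $z_\alpha-0.95\ldots+o(1)$. All of these tests keep the power guarantee of Hu and Lei. If $\hat T\to\infty$ in probability at each fraction used, then so does every aggregated statistic, for each fixed $B$.

\begin{remark}
Some restriction on $\alpha$ is needed in Theorem~\ref{thm:av}(b). In Example~1 with $p=1$ and $s=1/2$, use the score $-y$ when the fitting mean difference is positive, and $y$ otherwise. By the limit \eqref{eq:limit} in Appendix~B, the average tends to $\{2\varphi(A)-A(2\Phi(A)-1)\}/\sqrt2$ with $A\sim N(0,1)$. This is positive for $|A|\le0.8$, so the size at $\alpha=1/2$ exceeds $0.57$.
\end{remark}

\subsection{A local alternative analysis}
Consider a sequence of alternatives along which
\[
\hat T=\sqrt r\,\Delta+r^{-1/2}\sum_{i\text{ ranking}}\xi_{ni}+o_P(1).
\]
Here $\xi_{ni}$ is a centered function of the $i$th observation that does not depend on the split. We assume that these variables are iid within each sample, have total variance one, and satisfy Lindeberg's condition. This describes a score that has stabilized.

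By the central limit theorem, conditionally on the splits, the runs converge jointly to $\sqrt r(\Delta+A)+\sqrt s\,W_b$, where $A,W_1,W_2,\dots$ are iid $N(0,1)$. As $B\to\infty$, their average and median tend to $\sqrt r(\Delta+A)$. At $\alpha=0.05$ this gives the following.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Test & Limiting power & $\Delta^2$ for power $0.8$\\\hline
One equal split & $\Phi(\Delta/\sqrt2-1.645)$ & 12.4\\
Doubled median, equal splits & $\Phi(\Delta-2.772)$ & 13.1\\
Theorem~\ref{thm:av}(a), equal splits & $\Phi(\Delta-2.649)$ & 12.2\\
Ratios $1:3$ and $3:1$, cutoff $z_\alpha$ & $\Phi(\Delta-2.408)$ & 10.6\\
$w_k=(s_{k+1}-s_k)/\sqrt{1-s_k}$ & $\Phi(\Delta-2.063/\sqrt{1-s_1})$ & 8.4 as $s_1\to0$\\\hline
\end{tabular}
\end{center}

The last column is proportional to the sample size required. The comparison assumes that the score is equally good at all fitting fractions.

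\section{Discussion}
Our upper bounds use the rank-sum structure only through Lemma~\ref{lem:lin}. They therefore apply to any sample-split statistic with the same kind of linear expansion.

We have not proved that $z_\alpha$ is valid for the average of \emph{equal} splits when $0.01<\alpha\le0.05$, and we know of no counterexample. At the endpoints $\alpha=0.01$ in Theorem~\ref{thm:av} and $\alpha=0.05$ in Theorem~\ref{thm:mix} the margins are small, so the values of $B_0$ that the proofs give are large. For quantiles, we give no explicit level below which the correction can be dropped. Finally, all results retain Assumption~\ref{a2}(b), since averaging does not remove a bias shared by all splits.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123.

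Bordino, A. and Berrett, T. B. (2025). Nonparametric inference for ratios of densities via uniformly valid and powerful permutation tests. arXiv:2505.24529.

Chen, Yuansi (2025). Talagrand's convolution conjecture up to loglog via perturbed reverse heat. arXiv:2511.19374.

Chen, Yuchen and Lei, J. (2025). De-biased two-sample U-statistics with application to conditional distribution testing. \emph{Machine Learning}. arXiv:2402.00164.

Chernozhukov, V., Demirer, M., Duflo, E. and Fern\'andez-Val, I. (2025). Generic machine learning inference on heterogeneous treatment effects in randomized experiments, with an application to immunization in India. \emph{Econometrica} 93.

DiCiccio, C., DiCiccio, T. and Romano, J. (2020). Exact tests via multiple data splitting. \emph{Statist. Probab. Lett.} 166.

Eldan, R. and Lee, J. R. (2018). Regularization under diffusion and anticoncentration of the information content. \emph{Duke Math. J.} 167.

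Fava, B. (2025). Training and testing with multiple splits: a central limit theorem for split-sample estimators. arXiv:2511.04957.

Gasparin, M., Wang, R. and Ramdas, A. (2025). Combining exchangeable p-values. \emph{PNAS} 122.

Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38.

Guo, F. R. and Shah, R. D. (2025). Rank-transformed subsampling: inference for multiple data splitting and exchangeable p-values. \emph{J. R. Stat. Soc. B} 87.

Hu, X. and Lei, J. (2024). A two-sample conditional distribution test using conformal prediction and weighted rank sum. \emph{J. Amer. Statist. Assoc.} 119. arXiv:2010.07147.

Lee, S., Cha, S. and Kim, I. (2024). General frameworks for conditional two-sample testing. arXiv:2410.16636.

Luedtke, A. and van der Laan, M. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.} 44.

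Lundborg, A., Kim, I., Shah, R. and Samworth, R. (2024). The projected covariance measure for assumption-lean variable significance testing. \emph{Ann. Statist.} 52.

Meinshausen, N., Meier, L. and B\"uhlmann, P. (2009). P-values for high-dimensional regression. \emph{J. Amer. Statist. Assoc.} 104.

Meng, X.-L. (1994). Posterior predictive p-values. \emph{Ann. Statist.} 22.

Polyanskiy, Y., Poor, H. V. and Verd\'u, S. (2010). Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 56.

R\"uger, B. (1978). Das maximale Signifikanzniveau des Tests ``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren''. \emph{Metrika} 25.

How wrong can the standard error of cross-validation be? Sharp bounds for fitting, choosing, and testing on the same labels. Preprint, arXiv:2612.42377.
\par}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lem:lin}
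Under $H_0$ and Assumptions~\ref{a1} and~\ref{a2}, there are $s_n\to s$ and a linear statistic $T$ at time $s_n$ such that $\hat T=T+o_P(1)$ and $\PP\{\Var(T\mid\F_{s_n})=1\}\to1$.
\end{lemma}

\begin{proof}
We start from the projection used by Hu and Lei. Let $\hat F$ be the distribution function of $\hat V_{21}$ given $\hat v$, and put $\hat F_\zeta=(1-\zeta)\hat F_-+\zeta\hat F$. Under $H_0$ we have $g\,dP_1=dP_2$. The kernel $G_{1i}(1/2-\hat D_{ij})$ therefore has projections
\[
G_{1i}\{\hat F_{1/2}(\hat V_{1i})-1/2\}\quad\text{and}\quad 1/2-\hat F_{\zeta_j}(\hat V_{2j}).
\]
The second is uniform on $[-1/2,1/2]$, so both are centered and $\E_*G_{11}\hat D_{11}=1/2$. The degenerate remainder of the U-statistic has variance $O(n^{-2})$.

By Assumption~\ref{a2}, the U-statistic with kernel $(\hat G_{1i}-G_{1i})(1/2-\hat D_{ij})$ has conditional mean $o_P(n^{-1/2})$ and conditional variance $o_P(n^{-1})$. Also $n_{11}^{-1}\sum_i\hat G_{1i}\to1$ in probability. Assumption~\ref{a2}(a), the Dvoretzky--Kiefer--Wolfowitz inequality and the weak law with envelope $G_{11}^2$ show that $\hat\sigma^2$ equals $n_{11}/(12n_{21})$ plus the conditional variance of the first projection, up to $o_P(1)$. Hence $\hat T$ is the standardized sum of the projections plus $o_P(1)$.

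Take $s_n=\max_kn_{k2}/n_k+n^{-1/4}$. With probability tending to one, $R_{s_n}$ contains between $n_{k2}$ and $(s_n+n^{-1/4})n_k$ points of each sample $k$. Off this event set $T=0$. On it, $\hat v$ is determined by $\F_{s_n}$. Drop the $o(n)$ ranking points in $R_{s_n}$, replace $G_{1i}$ by $G_{1i}\wedge n^{1/4}$, recenter and restandardize. This changes the sum by $o_P(1)$ and leaves terms bounded by $O(n^{-1/4})$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $S$ be a sum of independent centered variables bounded by $\eta$, and let $V=\Var S$. For any random variable $U\in[0,1]$ on the same space,
\[
|\E US|\le\sqrt V\,\big[I(\E U)^2-\{\E I(U)\}^2\big]^{1/2}+\eta.
\]
\end{lemma}

\begin{proof}
The $L^1$-Wasserstein distance from $S/\sqrt V$ to $N(0,1)$ is at most $V^{-3/2}$ times the sum of the third absolute moments (Goldstein, 2010). So on an extended space there is a standard normal $N$ with $\E|S-\sqrt VN|\le\eta$. Let $N'$ be a standard normal independent of $(U,N)$, and let $E=\{N'>-\Phi^{-1}(U)\}$. Then $\PP(E)=\E U$, $\E\one_EN=\E UN$ and $\E\one_EN'=\E I(U)$. Every standard normal $N''$ satisfies $\E\one_EN''\le I(\PP(E))$. Apply this to $N''=N\cos t+N'\sin t$ and maximize over $t$.
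\end{proof}

A \emph{ramp} is a smooth nondecreasing function $\chi:\mathbb R\to[0,1]$ whose derivative has compact support.

\begin{lemma}\label{lem:dens}
Let $m$ be a probability measure on $[-\infty,\infty]$ with distribution function $F$, and let $m_1\le m$ be a measure. Suppose that $\int\chi'\,dm_1\le\kappa I(\int\chi\,dm)$ for every ramp.
\begin{enumerate}
\item[(a)] On $\mathbb R$, $m_1$ has a density bounded by $\kappa I(F)\le\kappa/\sqrt{2\pi}$.
\item[(b)] If $m(\mathbb R)=1$, then $\int\chi'\,dm_1\le\kappa(\int\chi^2dm)^{1/2}$ for every nondecreasing $\chi\in C^1(\mathbb R)$.
\item[(c)] Every bounded interval $J$ satisfies $\kappa|J|\ge2\Phi^{-1}\{(1+m_1(J))/2\}$. If $F\le\delta\le1/2$ on $J$, then also $\kappa|J|\ge\Phi^{-1}(\delta)-\Phi^{-1}(\delta-m_1(J))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ramps that rise almost linearly from $0$ to $1$ on $(x,y)$ give
\[
m_1((x,y))\le\kappa(y-x)\max_{[F(x),F(y)]}I,
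\]
and (a) follows. For (b), let $\xi=F^{-1}(\Phi(N))$ with $N$ standard normal. Then $I(F(x))=\E N\one(\xi>x)$, so $\int\chi'I(F)\,dx=\E N\chi(\xi)\le(\int\chi^2dm)^{1/2}$.

For (c), part (a) gives $\kappa|J|\ge\int_Jdm_1/I(F)$. Since $m_1\le m$ has no atoms in $J$, the image of $m_1|_J$ under $F$ has density at most one. The function $1/I=(\Phi^{-1})'$ decreases toward $1/2$ from both sides. The integral is therefore smallest when the image fills an interval centered at $1/2$ or, in the second case, an interval ending at $\delta$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $T^{(k)}$ be the statistic of Lemma~\ref{lem:lin} at fraction $s_k$. Suppose that $\limsup_n\sum_kw_k\E fT^{(k)}\le\alpha c$ for every sequence $f=f_n(\mathcal D)\in[0,1]$ with $\E f=\alpha$. Then $\limsup_n\PP\{\sum_kw_k\bar T_B(s_k)>c'\}\le\alpha$ for every $c'>c+\|w\|_2(\alpha B)^{-1/2}$.
\end{lemma}

\begin{proof}
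Let $S$ be the same weighted average of the linear statistics. Runs are independent given $\mathcal D$, so $\E\{S-\E(S\mid\mathcal D)\}^2\le\|w\|_2^2/B$. If the conclusion fails, then for every $c''<c'$ we have $\PP(S>c'')>\alpha$ infinitely often. For these $n$ put $U=\alpha\one(S>c'')/\PP(S>c'')$ and $f=\E(U\mid\mathcal D)$. By Cauchy--Schwarz,
\[
\alpha c''\le\E US\le\sum_kw_k\E fT^{(k)}+\|w\|_2\sqrt{\alpha/B}.
\]
This is a contradiction for $c''$ close to $c'$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For a set $A$ of indices let $u(A)=\E(f\mid Z_A)$, so that $u_\sigma=u(R_\sigma)$. For a set function $v$ write $\partial_iv(A)=v(A\cup\{i\})-v(A\setminus\{i\})$. Put
\[
c_i=\partial_iu(R_a),\qquad d_i=\partial_iu(R_b).
\]
Both are independent of $\tau_i$. Moreover $c_i=\E(d_i\mid\mathcal G_i)$, where $\mathcal G_i=\sigma(R_a\setminus\{i\},Z_{R_a\cup\{i\}})$. Given $\F_b$, the $d_i$ with $i\notin R_b$ are the first-order Hoeffding projections of $f$. Hence $\sum_i\E d_i^2\le1/(1-b)$, and the same bound holds for $\sum_i\E c_i^2$.

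\emph{Step 1: truncation.} We have
\[
\int_{\epsilon_n}^{\sqrt{\epsilon_n}}\Big\{\eta\sum_i\E|d_i|\one(|d_i|>\eta)\Big\}\frac{d\eta}\eta\le\sum_i\E d_i^2.
\]
So the expression in braces is $O(1/\log(1/\epsilon_n))$ for some $\eta\in[\epsilon_n,\sqrt{\epsilon_n}]$. Fix this $\eta$, and put $e_i=d_i\one(|d_i|\le\eta)$ and $\bar e_i=\E(e_i\mid\mathcal G_i)$. Then
\begin{equation}\label{eq:trunc}
\eta\sum_i\E|c_i-\bar e_i|=o(1).
\end{equation}
We bound $\Lambda=\sum_i\E\{e_i\,\partial_i(\psi\circ u)(R_a)\}$ from both sides.

\emph{Step 2: lower bound.} Let $\psi'_i=\psi'(u(R_a\setminus\{i\}))$. Taylor's formula, conditioning on $\mathcal G_i$ and \eqref{eq:trunc} give
\[
\Lambda=\sum_i\E\psi_i'c_i\bar e_i+O(\eta)=\sum_i\E\psi'_i\bar e_i^2+o(1)=\frac1{1-a}\E\Big\{\psi'(u_a)\sum_{i\notin R_a}\bar e_i^2\Big\}+o(1).
\]
Next, $M=\sum_{i\notin R_a}\E\{c_ih_i(Z_i)\mid\F_a\}$. Since $|h_i|\le\eta$, replacing $c_i$ by $\bar e_i$ changes this by $o(1)$ in $L^1$. By Cauchy--Schwarz, the square of the new sum is at most $\sum_{i\notin R_a}\E(\bar e_i^2\mid\F_a)$. As $|M|\le1$, we obtain
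\begin{equation}\label{eq:low}
\E\{\psi'(u_a)M^2\}\le(1-a)\Lambda+o(1).
\end{equation}

\emph{Step 3: upper bound.} Let $p=a/b$. Define $v(A)=\E\{\psi(u(A'))\mid Z\}$, where $A'$ keeps each element of $A$ independently with probability $p$. Then $\bar\psi=v(R_b)$, which is $\F_b$-measurable. With $k_i=\partial_iv(R_b)$ we have
\[
k_i=p\,\E\{\partial_i(\psi\circ u)(R_a)\mid Z,R_b\setminus\{i\}\},\qquad\text{so}\qquad\Lambda=\frac1a\E\sum_{i\in R_b}k_ie_i.
\]
Given $(Z,R_b)$, the indicators $\one(i\in R_a)$ for $i\in R_b$ are iid Bernoulli$(p)$, and their covariances with $\psi(u_a)$ are $(1-p)k_i$. Bessel's inequality gives $\sum_i\E k_i^2=O(1)$. Apply Lemma~\ref{lem:iso} conditionally, with $U=\psi(u_a)$ and the sum $\sum_{i\in R_b}\{\one(i\in R_a)-p\}e_i$. This yields
\begin{equation}\label{eq:up}
\Lambda\le\frac{\E\{\sqrt V\,I(\bar\psi)\}}{\sqrt{a(b-a)}}+o(1),\qquad V=\sum_{i\in R_b}e_i^2.
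\end{equation}

\emph{Step 4: from revealed to unrevealed coordinates.} Let $V'=\sum_{i\notin R_b}\E(e_i^2\mid\F_b)$. Since $e_i^2=d_ie_i$, Lemma~\ref{lem:iso} gives
\[
V'=\Cov\Big(f,\sum_{i\notin R_b}e_i\Bigm|\F_b\Big)\le\sqrt{V'}\,I(u_b)+2\eta.
\]
Thus $V'\le I(u_b)^2+4\eta$. We claim that for every continuous $w$ on $[0,1]^2$,
\begin{equation}\label{eq:switch}
b^{-1}\E\{Vw(u_b,\bar\psi)\}=(1-b)^{-1}\E\{V'w(u_b,\bar\psi)\}+o(1).
\end{equation}
The two main terms equal $\sum_i\E\{e_i^2w(u(A_i),v(A_i))\}$, with $A_i=R_b\cup\{i\}$ and $A_i=R_b\setminus\{i\}$ respectively. For Lipschitz $w$ they differ by $O(\eta)\sum_i\E|d_i|(|d_i|+|k_i|)=O(\eta)$. Uniform approximation gives the general case, because $\sum_i\E e_i^2$ is bounded.

Take $w(u,v)=I(v)/\{I(u)+\delta\}$, and write $\Pi=\E\{I(u_b)I(\bar\psi)\}$. Cauchy--Schwarz and \eqref{eq:switch} give
\[
\big[\E\{\sqrt V\,I(\bar\psi)\}\big]^2\le\Big\{\frac{b}{1-b}\Pi+o(1)\Big\}(\Pi+\delta).
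\]
Let $\delta\to0$ and combine with \eqref{eq:low} and \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
Write $z=z_\alpha$. By Lemma~\ref{lem:level}, it suffices to bound $\limsup_n\E fT$ when $\E f=\alpha$.

\emph{Step 1: two constraints.} This step holds for every $s\in(0,1)$. Fix $\lambda\in(0,1)$, and use Lemma~\ref{lem:key} with $S=T$, $a=s_n$ and $b=a+\lambda(1-a)$. Pass to a subsequence along which $\E fT$ tends to its upper limit and $(u_a,M)$ converges in law. Call the limit $(u,M)$. Then $\E u=\alpha$, and $|M|\le I(u)$ by Lemma~\ref{lem:iso}. On $\{0<u<1\}$ define
\[
x=z+\Phi^{-1}(u),\qquad\theta=\frac{|M|}{I(u)},\qquad\vartheta=\sqrt{\frac{1-\lambda\theta^2}{1-\lambda}},\qquad d\nu=I(u)\,d\PP.
\]
Thus $\limsup_n\E fT\le\int\theta\,d\nu$, and we may assume $\nu\ne0$.

Let $\omega=\E\{I(u_b)\mid\F_a\}$ and $S'=\sum_{i\in R_b\setminus R_a}h_i(Z_i)$. Given $\F_a$, the sum $S'$ has independent centered terms and variance at most $\lambda$, and $\E(u_bS'\mid\F_a)=\lambda M$. Lemma~\ref{lem:iso} gives $\omega^2\le I(u_a)^2-\lambda M^2+o(1)$. The function $\Psi(y,y')=(y+y')I(y/(y+y'))$ is concave, homogeneous and nondecreasing in each argument. By Jensen's inequality,
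\[
\E\{I(u_b)I(\bar\psi)\}\le\Psi\big(\E[\omega\psi(u_a)],\,\E[\omega\{1-\psi(u_a)\}]\big).
\]
Put $\Theta=\int\vartheta\,d\nu$. Let $m$ and $m_1$ be the images of $\vartheta\nu/\Theta$ and $\theta^2\nu/\Theta$ under $x$, so that $m_1\le m$. In Lemma~\ref{lem:key} take $\psi(u)=\chi(x)$ for a ramp $\chi$, insert the bound on $\omega$, and pass to the limit. This gives the first constraint:
\begin{equation}\label{eq:first}
\int\chi'\,dm_1\le\kappa I\Big(\int\chi\,dm\Big),\qquad\kappa^2=\frac1\lambda+\frac rs.
\end{equation}

The tangent line $\varphi(z)+z(u-\alpha)$ to $I$ at $\alpha$ is nonnegative and has mean $\varphi(z)$. This gives the second constraint:
\begin{equation}\label{eq:second}
\int\rho(x)\,d\nu\le\varphi(z),\qquad\rho(x)=\frac{\varphi(z)+z\{\Phi(x-z)-\alpha\}}{\varphi(x-z)}.
\end{equation}
We have $\rho(0)=1$ and $\rho'=x+(x-z)(\rho-1)$. Hence
\begin{equation}\label{eq:Gamma}
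\rho(x)-1=\int_0^xy\,e^{z(y-x)+(x^2-y^2)/2}\,dy\ \ge\ \Gamma(x):=\frac{e^{-zx}-1+zx}{z^2}.
\end{equation}

\emph{Step 2: part (a).} Take $\lambda=0.7$. Since $s\ge1/2$, we have $\kappa/\sqrt{2\pi}\le1/1.6$. Let $p=(c_0-\Gamma)_+$, with $c_0$ chosen so that the support of $p$ has length $1.6$. With $l=0.8z$, the averages of $\Gamma$ and $p$ over the support are
\[
\bar\Gamma=z^{-2}\log(\sinh l/l),\qquad\bar p=z^{-2}(l\coth l-1),
\]
and $c_0=\bar\Gamma+\bar p$. Lemma~\ref{lem:dens}(a) gives $\int p\theta^2d\nu\le\bar p\int\vartheta\,d\nu$.

The function $(1+\bar\Gamma)\theta-p\theta^2+\bar p\vartheta$ is concave in $\theta$. Its derivative at $\theta=1$ is at least $1-\bar\Gamma-13\bar p/3$. Both $\bar\Gamma$ and $\bar p$ decrease in $z$, by the product formula for $\sinh$. At $z=1$ they are below $0.105$ and $0.205$, so the derivative is positive for all $z\ge1$. Therefore
\[
(1+\bar\Gamma)\theta-p\theta^2+\bar p\vartheta\le1+c_0-p\le1+\Gamma.
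\]
Integrating and using \eqref{eq:second} and \eqref{eq:Gamma} gives $\int\theta\,d\nu\le\varphi(z)/(1+\bar\Gamma)=\alpha c_\alpha$.

\emph{Step 3: part (b) for $z\ge3.09$.} The continued fraction for Mills' ratio gives
\begin{equation}\label{eq:mills}
z\{\varphi(z)/\alpha-z\}\le(z^2+3)/(z^2+5).
\end{equation}
The inequality $c_\alpha<z$ says that the left side is less than $\log(\sinh l/l)$. At $z=3.09$, the right side of \eqref{eq:mills} is below $0.863$, while $\log(\sinh l/l)>0.866$. For $z\ge3.09$ their derivatives in $z$ are below $0.06$ and above $0.47$, respectively. Hence $c_\alpha<z$.

\emph{Step 4: part (b) for $z_{0.01}\le z\le3.1$.} Take $\lambda=2/3$, so that $\kappa^2\le5/2$ and $\vartheta\le2-\theta^2$. Define
\[
\chi(x)=-0.05+0.27x-0.05x^2\quad\text{for }x\le2.7,
\]
and continue $\chi$ as a constant for $x\ge2.7$. Put $q=1/8+5\chi^2$ and $k=\chi'+q$. Lemma~\ref{lem:dens}(b) and the arithmetic--geometric mean inequality give $\int\chi'\theta^2d\nu\le\int q(2-\theta^2)\,d\nu$. So $\int\theta\,d\nu\le\int H\,d\nu$, where
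\[
H=2q+\max_{0\le\theta\le1}(\theta-k\theta^2)=\begin{cases}H_1:=1-\chi'+q,&k\le1/2,\\2q+1/(4k),&k\ge1/2.\end{cases}
\]
For $x\le2.7$,
\begin{align*}
q&=.1375-.135x+.3895x^2-.135x^3+.0125x^4,\\
H_1&=.8675-.035x+.3895x^2-.135x^3+.0125x^4.
\end{align*}
Let $\varrho=z\alpha/\varphi(z)$. It increases with $z$, so $\varrho\ge.872$. We show that $H<\varrho\rho$ everywhere. The ratio $H/(\varrho\rho)$ is continuous and vanishes at $\pm\infty$, so its supremum is then some $\iota<1$ depending only on $\alpha$. By \eqref{eq:second}, $\int\theta\,d\nu\le\iota\alpha z$, which proves (b).

First let $x=-y\le0$. By its differential equation, $\rho$ is a power series in $y$ with nonnegative coefficients, beginning
\[
1+\frac{y^2}2+\frac{zy^3}6+\frac{(3+z^2)y^4}{24}+\frac{(7z+z^3)y^5}{120}.
\]
Hence $\varrho\rho\ge L:=.872+.436y^2+.338y^3+.305y^4+.209y^5$. Now
\[
L-H_1\ge.0045-.035y+.0465y^2+.203y^3,
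\]
whose minimum on $y\ge0$, near $y=.175$, exceeds $.0008$. If $k\ge1/2$, then $y>1/4$. Multiplying out gives
\[
k(L-2q)\ge.2432+.0302y+y^2(.029-.078y-.033y^2+.127y^3+.163y^4).
\]
Using $y^3\ge.48y-.128$ and $y^4\ge.32y^2-.0256$, the bracket is at least $.0085-.0171y+.019y^2>0$. Thus $k(L-2q)>1/4$, and $H<L$ in both cases.

Now let $x\ge0$. The function $4x^2/(8+z^2)$ is a subsolution of the equation for $\rho-1$, because $x(x-z)\ge-z^2/4$. Thus $\varrho\rho\ge\varrho+\varrho_2x^2$, where $\varrho_2=4\varrho/(8+z^2)$. We have $\varrho_2\ge.2$, using $\varrho\ge.872$ for $z\le3$ and $\varrho\ge.9$ for $z\ge3$. We also have $\varrho+.68\varrho_2\ge1.042$. Indeed, with $w=z^2$, \eqref{eq:mills} gives $\varrho\ge w(w+5)/(w^2+6w+3)$, which reduces the claim to
\[
-.042w^3+1.132w^2+.458w-25.008\ge0.
\]
This cubic is positive at $5.41$ and increasing on $[5.41,9.61]$. It follows that $\varrho\rho$ dominates a convex combination of
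\[
L_1=.872+.25x^2\qquad\text{and}\qquad L_2=.906+.2x^2.
\]
Put $H_2=2q+1/2$, so that $H\le\max(H_1,H_2)$. On $[0,2.7]$, each $L_i-H_j$ is a quartic that is positive at both endpoints and has one local minimum:
\begin{center}
\begin{tabular}{|l|cccc|}\hline
&$L_1-H_1$&$L_2-H_1$&$L_1-H_2$&$L_2-H_2$\\\hline
approximate location&$.58$&$.96$&$1.22$&$1.47$\\
value exceeds&$.002$&$.006$&$.07$&$.017$\\\hline
\end{tabular}
\end{center}
Beyond $2.7$, $H$ is constant and the $L_i$ increase. Hence $H<\min(L_1,L_2)\le\varrho\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The quantities $\E fT^{(k)}$ do not depend on how the runs are coupled, so we build all $T^{(k)}$ from the same times $\tau_i$. We write $s_k$ also for the approximating times from Lemma~\ref{lem:lin}. Put
\[
\lambda_k=\frac{s_{k+1}-s_k}{1-s_k},\qquad S_k=\frac1{\lambda_k}\sum_{i\in R_{s_{k+1}}\setminus R_{s_k}}h_i^{(k)}(Z_i).
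\]
Then $\E(S_k\mid Z,\F_{s_k})=T^{(k)}$, so $\E fS_k=\E fT^{(k)}$. The variable $S_k$ is $\F_{s_{k+1}}$-measurable, and its law given $\F_{s_k}$ tends to $N(0,1/\lambda_k)$ in probability. Thus $\sum_kw_kS_k\rightsquigarrow N(0,\sigma_w^2)$, with bounded second moments. It follows that $\limsup_n\sum_kw_k\E fT^{(k)}\le\sigma_wI(\alpha)$, and Lemma~\ref{lem:level} applies.

For the two stated fractions, $\sigma_w=\sqrt{5/8}<0.791$. On the other hand, $z_\alpha\alpha/\varphi(z_\alpha)>0.797$ for $\alpha\le0.05$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}: upper bound for the average]
Fix $\eta\in(0,1)$, and put $d=(1-\eta)\sqrt{2s\log z}$. We use Step~1 of the proof of Theorem~\ref{thm:av}. Since $\kappa^2\to1/s$ as $\lambda\to1$, we can fix $\lambda$ and $\delta<1/2$ with $(1-\delta)/\kappa>(1-\eta)\sqrt s$. By Lemma~\ref{lem:level}, it suffices to rule out $\int\theta\,d\nu\ge\alpha(z-d)$ for large $z$.

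Suppose that this inequality holds. Divide $\nu$ by $\varphi(z)$, and put $\varepsilon=1-\alpha(z-d)/\varphi(z)\sim d/z$. By \eqref{eq:second} and \eqref{eq:Gamma}, $\nu$ has mass in $[1-\varepsilon,1]$ and $\int(1-\theta+\Gamma)\,d\nu\le\varepsilon$. Hence $m-m_1$ has mass $O(\varepsilon)$, and
\begin{equation}\label{eq:budget}
\int\Gamma\,dm_1\le(1+o(1))\,d/z.
\end{equation}
For large $z$ we have $\Gamma\ge1$ on $(-\infty,-1]$, so this half-line has $m$-mass $O(\varepsilon)$.

Let $x_\delta$ be the lower $\delta$-quantile of $m$. As $m_1$ has no atoms, $m_1((-1,x_\delta))\ge\delta-O(\varepsilon)$. By \eqref{eq:first} and Lemma~\ref{lem:dens}(c), $\kappa x_\delta\ge(1-o(1))\sqrt{2\log z}$. Finally, $m_1([x_\delta,\infty))\ge1-\delta-o(1)$ and $\Gamma(x)\ge x/z-z^{-2}$. Together these contradict \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}: upper bound for quantiles]
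Let $d_\gamma=2\sqrt s\,\Phi^{-1}((1+\gamma)/2)$ and $0<d<d_\gamma$. We prove that for $t\ge t_0(s,\gamma,d)$ and every sequence $f=f_n(Z)\in[0,1]$,
\begin{equation}\label{eq:claim}
\E f\one(T>t)\ge\gamma\,\E f\ \text{ for all }n\quad\Longrightarrow\quad\limsup_n\E f\le e^{-t^2/2-dt}.
\end{equation}
To see that this suffices, take $t=z_\alpha-d'$ with $d'<d$, and $f=\one\{\PP(T>t\mid\mathcal D)\ge\gamma\}$. The bound in \eqref{eq:claim} is then below $\alpha$ for small $\alpha$. By Chebyshev's inequality given $\mathcal D$, every cutoff above $t$ is valid for $\hat T_{B,\gamma'}$ when $\gamma'>\gamma$. Since $d_\gamma$ is continuous in $\gamma$, the upper bound follows.

Suppose that \eqref{eq:claim} fails for a sequence $t\to\infty$, with models that may depend on $t$. All limits below are taken along subsequences, first in $n$ and then in $t$. Let $\mu=\PP(T>t\mid Z)$, and replace $f$ by $f\one(\mu\ge\gamma/2)$. Put $\beta=\E f$ and $d\Q=(f/\beta)\,d\PP$. Then
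\[
\beta\ge\tfrac\gamma2e^{-t^2/2-dt},\qquad\Q(T>t)\ge\gamma,\qquad\Q(\mu\ge\gamma/2)=1.
\]
For fixed $t$ the density $f/\beta$ is bounded in $n$. So errors that vanish under $\PP$ as $n\to\infty$ also vanish under $\Q$. On $\F_\sigma$ the density is $u_\sigma/\beta$.

For $\sigma>s_n$ define
\[
\lambda_\sigma=\frac{\sigma-s_n}{1-s_n},\qquad T_\sigma=\sum_{i\in R_\sigma\setminus R_{s_n}}h_i(Z_i),\qquad\Xi_\sigma=T_\sigma-\lambda_\sigma T.
\]
Given $(Z,\F_{s_n})$, the variable $\Xi_\sigma$ is centered with variance at most $\lambda_\sigma\sum_ih_i(Z_i)^2$. Given $\F_{s_n}$, the last sum has mean at most $1$ and variance at most $\epsilon_n^2$. Hence
\begin{equation}\label{eq:bridge}
\E_\Q\Xi_\sigma^2\le\lambda_\sigma+o(1).
\end{equation}
Fix $\delta\in(0,\gamma)$. Choose $a$ with $\lambda_a=\delta^3$, and $b>a$ with $\lambda_b<1$ fixed.

\emph{Step 1: on $\{T>t\}$, $\log u_a$ lies in a short interval.} Let $V_a=\Var(T-T_a\mid\F_a)$, so that $V_a\le1-\lambda_a+o_P(1)$. The summands are bounded by $\epsilon_n$. For large $n$, therefore,
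\[
\mathcal E_\sigma=e^{tT_\sigma-t^2\lambda_\sigma/2}\quad\text{and}\quad\mathcal E'=e^{t(T-T_a)-t^2V_a/2}
\]
satisfy $\E\mathcal E_\sigma\le2$ and $\E(\mathcal E'\mid\F_a)\le2$. Hence $\E_\Q(\beta\mathcal E_a/u_a)\le2$ and, since $f\le1$, $\E_\Q(u_a\mathcal E')\le2$. By Markov's inequality, with $\Q$-probability tending to one,
\[
\log\beta+tT_a-\lambda_at^2/2-\log t\ \le\ \log u_a\ \le\ -t(T-T_a)+(1-\lambda_a)t^2/2+\log t.
\]
Put $\ell=t^{-1}\log u_a+(1-\lambda_a)t/2$. On $\{T>t\}$ these bounds give $\Xi_a-d-o(1)\le\ell\le\Xi_a+o(1)$. With $J=[-d-2\delta,2\delta]$, \eqref{eq:bridge} yields
\begin{equation}\label{eq:mass}
\Q(T>t,\ \ell\in J)\ge\gamma-\delta-o(1).
\end{equation}

\emph{Step 2: on $\{T>t\}$, $M$ is large.} Let $M=\E\{f(T-T_a)\mid\F_a\}$. Then
\[
M/u_a=\E_\Q(T-T_a\mid\F_a)=\lambda_a^{-1}\{(1-\lambda_a)T_a-\E_\Q(\Xi_a\mid\F_a)\}.
\]
By \eqref{eq:bridge}, this equals $(1-\lambda_a)T$ plus a term bounded in $\Q$-probability. So the event $E=\{M\ge(1-\delta)tu_a\}$ satisfies $\Q(\{T>t\}\setminus E)\to0$.

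\emph{Step 3: $u_b$ is not too small.} Put $W=\sqrt{2\log(1/u_b)}/(t\sqrt{1-\lambda_b})$. We show that
\begin{equation}\label{eq:W}
\limsup\E_\Q(W-1)_+\le8\sqrt{1-\lambda_b}/\gamma.
\end{equation}
Let $\pi_0=\PP(T>t\mid Z,R_b)$. Given $Z$, it is the conditional expectation of a function of $R_{s_n}$ given $R_b$. The squared correlation of $\one(\tau_i\le s_n)$ and $\one(\tau_i\le b)$ is at most $1-\lambda_b$. Expanding in products of the standardized indicators gives $\Var(\pi_0\mid Z)\le(1-\lambda_b)\mu$. By Chebyshev's inequality,
\[
\Q(\pi_0<\gamma/4)\le8(1-\lambda_b)/\gamma.
\]

Let $\pi=\PP(T_b\ge\lambda_bt-\sqrt t\mid Z,R_b)$, which is $\F_b$-measurable. By \eqref{eq:bridge}, $\E_\Q(\pi_0-\pi)_+\to0$. From $\E\mathcal E_b\le2$ we get $\E\pi\le2\exp(-\lambda_bt^2/2+t^{3/2})$. With $y=\exp\{-(1-\lambda_b)t^2/2-2t^{3/2}\}$, it follows that
\[
\Q(\pi\ge\gamma/8,\ u_b\le y)\le\frac{8y\,\E\pi}{\gamma\beta}\to0.
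\]
So $W\le1+o(1)$ outside an event of $\Q$-probability at most $8(1-\lambda_b)/\gamma+o(1)$. In addition, $\Q(u_b\le\beta e^{-x})\le e^{-x}$ for all $x$. Therefore $W$ is at most $(1-\lambda_b)^{-1/2}$ plus a term that vanishes in $L^1(\Q)$. These two facts give \eqref{eq:W}.

\emph{Step 4: conclusion.} Apply Lemma~\ref{lem:key} with $S=T-T_a$ and $\psi(u_a)=\chi(\ell)$, where $\chi$ is a ramp. The left side is
\[
\beta t^{-1}\E_\Q\{\chi'(\ell)(M/u_a)^2\}\ge\beta t(1-\delta)^2\E_\Q\{\chi'(\ell)\one_E\}.
\]
On the right side use $I(u)\le u\sqrt{2\log(1/u)}$, concavity of $I$, and $\E_\Q\bar\psi=\E_\Q\chi(\ell)$. This gives
\[
\E\{I(u_b)I(\bar\psi)\}\le\beta t\sqrt{1-\lambda_b}\,\big\{I(\E_\Q\chi(\ell))+\E_\Q(W-1)_+\big\}.
\]
Let $m$ and $m_1$ be weak limits on $[-\infty,\infty]$ of $\Q(\ell\in\cdot)$ and $\Q(\ell\in\cdot,\,E)$. They do not depend on $b$. As $b\to1$, the constant in Lemma~\ref{lem:key} times $\sqrt{1-\lambda_b}$ tends to $\sqrt{(1-a)/(ar)}\le s^{-1/2}$. By \eqref{eq:W}, the hypothesis of Lemma~\ref{lem:dens} thus holds with $\kappa=(1-\delta)^{-2}s^{-1/2}$.

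Step~2 and \eqref{eq:mass} give $m_1(J)\ge\gamma-\delta$. By Lemma~\ref{lem:dens}(c), $d+4\delta\ge(1-\delta)^2d_{\gamma-\delta}$. For small $\delta$ this contradicts $d<d_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}: lower bounds]
Consider Example~2, where both assumptions hold trivially. By the projection in Lemma~\ref{lem:lin}, $\hat T$ is the standardized ranking mean difference of the selected coordinate, up to $o_P(1)$. By the central limit theorem, the standardized fitting and ranking mean differences converge to
\begin{equation}\label{eq:limit}
y_j=\sqrt s\,A_j+\sqrt r\,W_j,\qquad w_j=\sqrt r\,A_j-\sqrt s\,W_j,\qquad j=1,\dots,p.
\end{equation}
Here all $A_j$ and $W_j$ are iid $N(0,1)$. The convergence is joint over finitely many runs, which share $A$ and have independent copies of $W$. Each run tends to $w_{\hat\jmath}$, where $\hat\jmath=\arg\max_jy_j$. By the law of large numbers, the limiting sizes at cutoff $t$ are at least
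\[
\PP\{\PP(w_{\hat\jmath}>t\mid A)>\gamma\}\quad\text{for the quantile},\qquad\PP\{\E(w_{\hat\jmath}\mid A)>t\}\quad\text{for the average}.
\]

For $x\asymp t$ and $0<q=O(\sqrt{\log t})$, put
\[
y_*=\sqrt s\,x-\sqrt r\,q,\qquad p=\lfloor1/\{t^2\bar\Phi(y_*)\}\rfloor.
\]
The events $E_j=\{x<A_j\le x+1,\ \max_{k\ne j}A_k\le x\}$ are disjoint, and $p\bar\Phi(x)\le t^{-2}$. Hence
\begin{equation}\label{eq:prob}
\log\PP\Big(\bigcup_jE_j\Big)=-\frac{x^2-y_*^2}2+O(\log t)=-\frac{rx^2}2-\sqrt{rs}\,xq+O(\log t).
\end{equation}
Let $O_j=\{\max_{k\ne j}y_k\ge y_*\}$. This event is independent of $(A_j,W_j)$ and has probability at most $t^{-2}$. When $A_j>x$, we have $\{\hat\jmath\ne j\}\subset\{W_j<-q\}\cup O_j$.

For the quantile, fix $q>\Phi^{-1}((1+\gamma)/2)$ and take $\sqrt r\,x=t+\sqrt s\,q$. By Markov's inequality, $\PP(O_j\mid A)\le1/t$ on all but a vanishing fraction of $E_j$. There,
\[
\PP(w_{\hat\jmath}>t\mid A)\ge\PP(|W_j|\le q)-1/t>\gamma
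\]
for large $t$. By \eqref{eq:prob}, the size is at least $\exp\{-t^2/2-2\sqrt s\,qt-O(\log t)\}$.

For the average, take $q=\sqrt{2\log t}$ and $\sqrt r\,x=t+1$. Uniformly over $A_j\in(x,x+1]$, we have $\PP(\hat\jmath\ne j\mid A_j)=o(1/t)$. The variables $w_k$ with $k\ne j$ are independent of $(A_j,\hat\jmath)$. Hence $\E(|w_{\hat\jmath}-w_j|\mid A_j)=o(1)$. By Markov's inequality, $\E(w_{\hat\jmath}\mid A)\ge\sqrt r\,A_j-1>t$ on all but a vanishing fraction of $E_j$. The size is therefore at least $\exp\{-t^2/2-t\sqrt{2s\log t}-O(t)\}$.

Finally, if $t=z_\alpha-d$ with $d=O(\sqrt{\log t})$, then $\log\alpha=-t^2/2-dt+O(\log t)$. So for small $\alpha$, the size exceeds $\alpha$ for any fixed $d>2\sqrt s\,q$ in the first case, and for $d=(1+\eta)\sqrt{2s\log z_\alpha}$ with any fixed $\eta>0$ in the second. Letting $q\downarrow\Phi^{-1}((1+\gamma)/2)$ and $\eta\downarrow0$ completes the proof.
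\end{proof}

\end{document}
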